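\documentclass[12pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Imitation, bounded confidence and the largest faction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the voter model with an opinion graph, agents imitate only those whose opinions are adjacent to their own. Suppose there are $n$ agents, the opinion graph has maximum degree $\Delta$, and no opinion starts with more than $\hat s$ supporters. Berenbrink, G\"otte, Hoefer and Koglin proved that, with high probability, no opinion ever has more than $\widetilde O(\Delta^6\hat s)$ supporters, and asked for a better bound. We show that the worst-case order is $\Delta\hat s\,(1+\ln(n/(\Delta\hat s)))$ for all $\Delta\geq3$, $\hat s\geq1$ and $n\geq\Delta\hat s$. The upper bound has an exponential tail. It holds even if an adversary chooses who meets whom, and it extends to every reversible social network. The proof rests on one observation: the number of groups of agents that are linked together by compatible opinions cannot grow in expectation.
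\end{abstract}

\newpage
\begin{quote}
\singlespacing
\emph{\footnotesize The most immediate open problem is to improve the dependence on $\Delta$ and $\hat s$, as we do not believe that our bounds are optimal.}
\flushright{\footnotesize \citet[Section 2.4]{bghk}}
\end{quote}

\setstretch{1.3}
\vspace{6mm}

In a connected society where people copy one another at random, one opinion eventually takes over. If people copy only those with similar views, the society can instead freeze into factions that no longer listen to each other. It is not obvious that these factions must be small. An opinion can absorb the supporters of its neighbours, which may already have absorbed the supporters of theirs, so support can travel a long way in short steps. How large can a faction become?

This paper answers the question for the voter model with an opinion graph. Opinions are the vertices of a graph of maximum degree $\Delta$, and each starts with at most $\hat s$ of the $n$ agents. When two agents with adjacent opinions meet, one adopts the opinion of the other. \citet{bghk} show that, with high probability, the support of every opinion stays below $\widetilde O(\min\{n,\Delta^6\hat s\})$, where $\widetilde O$ hides logarithmic factors. They leave the improvement of this bound as an open problem.

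Our main result replaces their bound by $O(\Delta\hat s\log n)$, with explicit constants and an exponential tail. The proof does not follow the movement of support through the opinion graph. It counts the groups of $k$ agents whose members are linked to one another by chains of compatible opinions within the group. This count is a supermartingale. It starts small, whereas a large faction would make it large.

Our second result is a matching lower bound for every $\Delta\geq3$ and $\hat s\geq1$. The linear dependence on $\Delta$, the linear dependence on $\hat s$ and the logarithm are all needed at the same time. The example consists of many binary trees of opinions. With exponentially small probability, a constant fraction of the agents in a tree gather on one opinion, and there are enough trees for this to happen somewhere.

The same counting argument shows that many opinions survive, except with exponentially small probability. We also give two short applications. The first bounds the chance that a single opinion ever wins a majority when opinions lie on a line. The second bounds the fortunes that arise from fair gambling on a network.

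\textbf{Literature review.} Three lines of work are closest to ours.

\textbf{Bounded confidence.} The voter model is due to \citet{cs} and \citet{hl}. Restrictions on who may influence whom were introduced into averaging models by \citet{deffuant} and \citet{hk}. Voter models with such restrictions include the three-opinion model of \citet{vkr}, the continuous-opinion model of \citet{lanchier}, and the models with general opinion graphs of \citet{ls}. \citet{bghk} study stabilization times, the number of surviving opinions and the largest support. We settle their question about the last of these. They also prove a lower-tail bound for the number of survivors. Our bound on survivors is a complement to theirs that holds for arbitrary matching rules.

\textbf{Sampling.} In neutral population models, a random sample often evolves like a small copy of the population. This is the basis of the construction of \citet{dk}, and it is studied under the name of consistency by \citet{cgr}. Our Lemma \ref{lem:sample} is an instance of this known idea. For the upper bound we use a one-sided version, which survives when meetings are not uniform.

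\textbf{Symmetrization and gambling.} Join two agents when their opinions are compatible. An imitation then replaces one vertex by a twin of another, which is the symmetrization of \citet{zykov} applied to the complementary graph. The cancellation in our proof is the averaging step familiar from that method. A related process, in which a meeting transfers all of one side's holdings at once, is the compulsive gambler process of \citet{als}.

\section{Model}\label{sec:model}

\paragraph{Agents and opinions.} The set of agents is $N=\{1,\dots,n\}$. Agent $a$ has \emph{influence} $w_a>0$, where $\sum_a w_a=1$. Opinions are the vertices of an undirected graph $H$. Two opinions are \emph{compatible} if they are equal or adjacent in $H$. Agent $a$ holds opinion $x_t(a)$ at time $t$, and $x_0$ is given. The \emph{support} $s_i(t)$ of opinion $i$ is the number of agents who hold it. Its \emph{share} $p_i(t)$ is their total influence.

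\paragraph{Imitation.} In each period at most one pair $\{a,b\}$ of agents is matched. The rule that selects the pair is arbitrary: it may be random and may depend on the whole history. If the two opinions are incompatible, nothing happens. Otherwise, conditionally on the history and on the pair, $a$ adopts the opinion of $b$ with probability $w_b/(w_a+w_b)$, and $b$ adopts the opinion of $a$ with the remaining probability.

Under \emph{uniform matching}, $w_a=1/n$ for all $a$ and the pairs are drawn independently and uniformly. This is the voter model with an opinion graph described in the introduction.

\paragraph{Reach.} Our upper bounds depend on the opinion graph and the initial opinions through one number.

\begin{defn}\label{def:reach}
A society has \emph{reach at most $\delta$} if, for every agent $a$, the agents whose initial opinions are compatible with $x_0(a)$ have total influence at most $\delta$.
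\end{defn}

If influences are equal, $H$ has maximum degree at most $\Delta$, and every initial support is at most $\hat s$, then we can take $\delta=(\Delta+1)\hat s/n$.

\paragraph{Discussion.} Three features of this set-up deserve comment.
\begin{enumerate}
\item \emph{It includes reversible social networks.} Let $T$ be a stochastic matrix with $w_aT_{ab}=w_bT_{ba}$. Suppose a uniformly chosen agent $a$ consults $b$ with probability $T_{ab}$, and copies her if their opinions are compatible. Given the pair $\{a,b\}$, the imitator is $a$ with probability $T_{ab}/(T_{ab}+T_{ba})=w_b/(w_a+w_b)$, as required.
\item \emph{The matching rule may be hostile.} A platform may arrange meetings with the aim of building a large faction. It cannot choose who persuades whom.
\item \emph{Reach is restricted only at time $0$.} Later on, an agent may be compatible with far more people than anyone was at the start. This is the source of the difficulty.
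\end{enumerate}

\section{How bounded confidence limits factions}\label{sec:main}

Section \ref{sec:groups} identifies quantities that cannot grow in expectation. Section \ref{sec:largest} uses them to bound the largest faction and shows that the bound is sharp. Section \ref{sec:survival} turns to the number of opinions that survive.

\subsection{Groups}\label{sec:groups}

We look at groups of $k$ agents, and at properties that a group cannot acquire through imitation among its own members.

\begin{defn}\label{def:fragile}
A property of lists of $k$ opinions is \emph{fragile} if it does not depend on the order of the list and satisfies the following condition. Whenever $y'$ is obtained from a list $y$ by overwriting one entry with another entry compatible with it, and $y'$ has the property, then so does $y$.
\end{defn}

The \emph{components} of a list are those of the graph on its positions in which two positions are joined if their entries are compatible. Being connected, that is, having one component, is fragile. Being unanimous is not.

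\begin{prop}\label{prop:groups}
Fix a fragile property of lists of $k$ opinions, and let
\[
Z_t=\sum_{S\subseteq N,\ |S|=k}\Big(\prod_{a\in S}w_a\Big)\,\mathbf 1\{(x_t(a))_{a\in S}\text{ has the property}\}.
\]
Then $(Z_t)$ is a supermartingale under every matching rule.
\end{prop}

A group can gain the property when a member copies an outsider. But the meeting could have gone the other way, and then the group in which the two agents trade places would have lost it. These effects cancel on average. Only meetings inside a group remain, and they cannot create a fragile property.

\subsection{The largest faction}\label{sec:largest}

Every group drawn from a single faction is connected. When reach is small, few groups are connected at the start. Comparing these two facts gives our main result.

\begin{thm}\label{thm:upper}
Suppose the society has reach at most $\delta$. Under every matching rule, for every opinion $i$ and every integer $k\geq1$,
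\[
\Prob\big(p_i(t)\geq4k\delta\text{ for some }t\big)\leq\frac{p_i(0)}{k\delta}\,3^{-k}.
\]
Consequently, the probability that any opinion ever has share at least $4k\delta$ is at most $3^{-k}/(k\delta)$.
\end{thm}

Each share is a martingale, which by itself gives the bound $p_i(0)/(4k\delta)$. The theorem adds exponential decay beyond the scale $\delta$. In the notation of the introduction it reads as follows.

\begin{cor}\label{cor:degree}
Suppose influences are equal, $H$ has maximum degree at most $\Delta$, and every initial support is at most $\hat s$. Let $D=(\Delta+1)\hat s$. For every integer $k\geq1$,
\[
\Prob\big(s_i(t)\geq4kD\text{ for some }i\text{ and }t\big)\leq\frac{n}{D}\,3^{-k}.
\]
In particular, for $n\geq2$ and $\gamma>0$, all supports stay below $4D\lceil(1+\gamma)\log_3n\rceil$ forever with probability at least $1-n^{-\gamma}$.
\end{cor}

A clique of $\Delta+1$ opinions with $\hat s$ supporters each ends in a faction of size $D$, so the factor $D$ is necessary. One might hope to remove the logarithm, or to turn it into an additive term when $D$ is large. Neither is possible, even under uniform matching.

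\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $\Delta\geq3$, $\hat s\geq1$ and $n\geq\Delta\hat s$ be integers, and put $L=n/(\Delta\hat s)$. There are an opinion graph of maximum degree at most $\Delta$ and initial supports of at most $\hat s$ such that, under uniform matching, with probability at least $1-e^{-\sqrt L}$ some opinion ends with support at least
\[
c\,\Delta\hat s\,(1+\ln L).
\]
\end{thm}

Summing the tail in Corollary \ref{cor:degree} bounds the expected largest support by a constant multiple of $\Delta\hat s(1+\ln L)$. The two results therefore determine its worst-case order, uniformly in all three parameters, when $\Delta\geq3$. For $\Delta\leq2$ the upper bound still holds, but we do not claim that its logarithm is optimal.

The lower bound has to produce a rare event. In a tree of opinions, support can reach the root only if the inner opinions stay alive while the outer ones empty. We empty the tree one layer at a time. Later layers take longer, but by then there are geometrically fewer opinions to keep alive. The total cost is therefore only exponential in the size of the tree.

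\subsection{Survival}\label{sec:survival}

A second fragile property, having few components, controls the number of opinions.

\begin{prop}\label{prop:survival}
Suppose the society has reach at most $\delta$, and let $r\geq1$ be an integer with $32r\delta\leq1$. Under every matching rule, with probability at least $1-3^{-r}$, more than $r$ opinions have supporters at all times.
\end{prop}

Thus at least of order $1/\delta$ opinions survive, and consensus has probability exponentially small in $1/\delta$. Both orders are best possible under uniform matching. If $H$ consists of $1/\delta$ disjoint cliques with equal total support, exactly $1/\delta$ opinions survive. If $H$ is a complete binary tree with one agent on each vertex, then the reach is at most $\delta=4/n$, and Lemma \ref{lem:tree} gives consensus with probability at least $e^{-36/\delta}$.

\section{Majorities}\label{sec:majority}

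Suppose agents vote with weights equal to their influence. Theorem \ref{thm:upper} limits the chance that one opinion commands half of the vote, even if the date of the vote is chosen to favour it.

\begin{cor}\label{cor:majority}
If the reach is at most $\delta\leq1/8$, then the probability that some opinion ever has share at least $1/2$ is at most $16\cdot3^{-\lfloor1/(8\delta)\rfloor}$.
\end{cor}

\paragraph{An example.} Give the agents equal influence and initial opinions $1/n,2/n,\dots,1$. Let two opinions be compatible if they differ by at most $\varepsilon$, where $1/n\leq\varepsilon\leq1/24$. The opinion graph is connected, so consensus is possible, and the reach is at most $3\varepsilon$. On every symmetric social network, whatever its size and degrees, the expected largest share ever attained is $O(\varepsilon\log(1/\varepsilon))$. The probability that some opinion ever holds a majority is exponentially small in $1/\varepsilon$.

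\section{Fair gambling}\label{sec:gambling}

Place a gambler with one coin on each vertex of a finite graph of maximum degree $\Delta$. From time to time two adjacent gamblers who both have money play a game. The winner takes both fortunes, and each player wins with probability proportional to her stake. With Poisson meeting times this is the process of \citet{als}. Treating coins as agents and owners as opinions gives the following bound.

\begin{cor}\label{cor:gambling}
Suppose each game is chosen by an arbitrary rule that depends only on the past. For every integer $k\geq1$, a given gambler ever holds at least $4k(\Delta+1)$ coins with probability at most $3^{-k}/(k(\Delta+1))$.
\end{cor}

\section{Conclusion}

Imitation under bounded confidence can carry support a long way, but it is unlikely to gather much of it in one place. If each agent is initially compatible with at most a small share $\delta$ of society, the largest faction ever formed has expected share $O(\delta\log(1/\delta))$, however meetings are arranged. Uniform matching on suitable opinion graphs attains this order.

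Our argument uses the fact that an imitator takes over her partner's opinion exactly. It does not apply when agents compromise, as in \citet{deffuant}, because a compromise can create an opinion that nobody held before. Finding a substitute for Proposition \ref{prop:groups} in that setting is a natural next step.

\clearpage
\singlespacing
\onehalfspacing
\appendix
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\newpage
\section{Proofs}

For $S\subseteq N$ we write $w(S)=\prod_{a\in S}w_a$, and $x_S$ for the list of opinions that a configuration $x$ assigns to $S$. Every opinion is compatible with itself, so reach at most $\delta$ implies $w_a\leq\delta$ for all $a$. An opinion without supporters never returns, so only finitely many configurations can occur.

\paragraph{Proof of Proposition \ref{prop:groups}.}
Let $F$ be the indicator of the property. Condition on the history, with current configuration $x$, and on the matched pair $\{a,b\}$. We may assume that $x(a)$ and $x(b)$ are compatible, since otherwise nothing changes.

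The terms of sets containing neither $a$ nor $b$ do not change. The terms of sets containing both cannot increase, by Definition \ref{def:fragile}. The remaining sets come in pairs $R\cup\{a\}$ and $R\cup\{b\}$, where $R\subseteq N\setminus\{a,b\}$ has $k-1$ elements. Put $F_a=F(x_{R\cup\{a\}})$ and $F_b=F(x_{R\cup\{b\}})$. Before the meeting, the two sets contribute
\[
w(R)\,(w_aF_a+w_bF_b).
\]
If $a$ imitates $b$, they contribute $w(R)(w_a+w_b)F_b$. If $b$ imitates $a$, they contribute $w(R)(w_a+w_b)F_a$. These outcomes have probabilities $w_b/(w_a+w_b)$ and $w_a/(w_a+w_b)$, so the expected contribution is unchanged. \hfill\qed

\paragraph{Two classical facts.} We use the following results without proof.
\begin{enumerate}
\item \emph{Maximal inequality.} If $(Z_t)$ is a non-negative supermartingale with $Z_0$ deterministic, and $z>0$, then $\Prob(Z_t\geq z\text{ for some }t)\leq Z_0/z$.
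\item \emph{Cayley's formula.} There are $k^{k-2}$ trees on the vertex set $\{1,\dots,k\}$.
\end{enumerate}

\paragraph{Two lemmas for the upper bounds.}

\begin{lem}\label{lem:fragile}
The following properties are fragile: (i) having at most $r$ components; (ii) being connected and containing a given opinion $i$.
\end{lem}

\begin{proof}
Let $y'$ be obtained from $y$ by overwriting $y_a$ with a compatible entry $y_b$. Suppose position $a$ is joined to position $c$ in $y'$. Then $y_b$ is compatible with $y_c$, so in $y$ position $a$ is connected to $c$ through $b$. Edges not involving $a$ are the same in both lists. Hence every component of $y'$ lies within a component of $y$, and $y$ has at most as many components as $y'$. Also, every opinion that occurs in $y'$ occurs in $y$.
\end{proof}

\begin{lem}\label{lem:symmetric}
Suppose $w_a\leq\delta$ for all $a$, and let $B\subseteq N$ have total influence at least $u$, where $u\geq k\delta$. Then
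\[
\sum_{S\subseteq B,\ |S|=k}w(S)\geq\frac{(u-k\delta)^k}{k!}.
\]
\end{lem}

\begin{proof}
Multiplying the left-hand side by $k!$ gives the sum of $w_{a_1}\cdots w_{a_k}$ over sequences of distinct agents in $B$. Once $a_1,\dots,a_{j-1}$ are fixed, the available choices of $a_j$ have total influence at least $u-(j-1)\delta\geq u-k\delta$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:upper}.}
Define $Z_t$ using property (ii) of Lemma \ref{lem:fragile}. We first bound $Z_0$.

A set counted in $Z_0$ has at least $(k-1)!$ orderings $(a_1,\dots,a_k)$ with $x_0(a_1)=i$. For each such ordering there is a tree on $\{1,\dots,k\}$ such that $x_0(a_j)$ and $x_0(a_l)$ are compatible for every edge $jl$ of the tree. Fix a tree and root it at $1$. Sum $w_{a_1}\cdots w_{a_k}$ over all sequences that satisfy its constraints and have $x_0(a_1)=i$, removing one non-root leaf at a time. By Definition \ref{def:reach}, each non-root vertex contributes a factor of at most $\delta$. The root contributes $p_i(0)$. By Cayley's formula,
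\[
Z_0\leq\frac{k^{k-2}\,p_i(0)\,\delta^{k-1}}{(k-1)!}=\frac{p_i(0)\,(k\delta)^{k-1}}{k!}.
\]

Now suppose $p_i(t)\geq4k\delta$. Every set of $k$ supporters of $i$ has the property, so Lemma \ref{lem:symmetric} gives $Z_t\geq(3k\delta)^k/k!$. By Proposition \ref{prop:groups} and the maximal inequality, the probability that this ever happens is at most
\[
\frac{p_i(0)\,(k\delta)^{k-1}}{(3k\delta)^k}=\frac{p_i(0)}{k\delta}\,3^{-k}.
\]
The second statement follows by summing over $i$, because $\sum_ip_i(0)=1$. \hfill\qed

\paragraph{Proof of Corollary \ref{cor:degree}.}
Apply Theorem \ref{thm:upper} with $\delta=D/n$ and $p_i=s_i/n$. For the last statement take $k=\lceil(1+\gamma)\log_3n\rceil$. \hfill\qed

\paragraph{Three lemmas for the lower bound.}
We now assume uniform matching and run it in continuous time. Each ordered pair $(a,b)$ of distinct agents has an independent Poisson clock of rate one. When it rings, $a$ copies $b$ if their opinions are compatible. The sequence of meetings has the same law as in Section \ref{sec:model}. The vector of supports is a Markov chain with generator
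\begin{equation}\label{eq:generator}
\mathcal G\Psi(s)=\sum_{uv\in E(H)}s_us_v\big[\Psi(s+e_u-e_v)+\Psi(s-e_u+e_v)-2\Psi(s)\big],
\end{equation}
where $e_u$ is the $u$th unit vector. Whenever two adjacent opinions both have supporters, there is a positive probability that one of them dies out. Hence the chain almost surely stops at a state $s(\infty)$ in which no two surviving opinions are adjacent.

The first lemma is the consistency property mentioned in the introduction.

\begin{lem}\label{lem:sample}
For $S\subseteq N$, let $q(S)$ be the probability that the agents in $S$ reach consensus when they start from their initial opinions and are matched uniformly among themselves. For $1\leq k\leq n$,
\[
\E\sum_i\binom{s_i(\infty)}{k}=\sum_{|S|=k}q(S).
\]
\end{lem}

\begin{proof}
Let $\mathcal L_j$ be the generator of the process of opinions of $j$ agents. For a symmetric function $F$ of $k$ opinions, put $UF(x)=\sum_{|S|=k}F(x_S)$.

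Fix two agents $a$ and $b$ with compatible opinions, and add the changes in $UF$ caused by the two possible imitations between them. Sets containing neither agent contribute nothing. In the notation of the proof of Proposition \ref{prop:groups}, the sets $R\cup\{a\}$ and $R\cup\{b\}$ together contribute $(F_b-F_a)+(F_a-F_b)=0$. Only sets containing both agents remain. Summing over pairs gives $\mathcal L_nUF=U\mathcal L_kF$.

The operator $\mathcal L_k$ preserves symmetric functions and the state spaces are finite. Therefore $e^{t\mathcal L_n}UF=Ue^{t\mathcal L_k}F$. Take $F$ to be the indicator that all $k$ opinions are equal, so that $UF=\sum_i\binom{s_i}{k}$, and let $t\to\infty$.
\end{proof}

In the next two lemmas, $H$ is the complete binary tree of height $h\geq1$. It has $k=2^{h+1}-1\geq3$ vertices.

\begin{lem}\label{lem:tree}
If each vertex starts with one supporter, then consensus has probability at least $e^{-9k}$.
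\end{lem}

\begin{proof}
Let $V_d$ be the set of the $2^d$ vertices at depth $d$, and let $I_d=V_0\cup\dots\cup V_{d-1}$. For $1\leq d\leq h+1$ define
\[
P_d(s)=\mathbf 1\{s_v=0\text{ for all }v\notin I_d\}\prod_{v\in I_d}s_v.
\]
At the initial state $P_{h+1}=1$. The function $P_1$ is $k$ times the indicator of consensus at the root.

\textbf{Step 1: emptying one layer.} We claim that for $1\leq d\leq h$, $\tau>0$ and every starting state $s$ with $k$ agents,
\begin{equation}\label{eq:layer}
\E_sP_d(s(\tau))\geq e^{-2^{d+1}\tau}(\tanh\tau)^k\Big(\frac{2^d}{k}\Big)^{2^d}P_{d+1}(s).
\end{equation}
We may assume that all agents hold opinions in $I_{d+1}$, since otherwise the right-hand side is zero. This remains true at later times. Put
\[
Q(s)=\prod_{v\in I_d}s_v,\qquad R(s)=\sum_{v\in V_d}s_v,\qquad\Psi_z(s)=Q(s)\,z^{R(s)}\quad(0\leq z\leq1),
\]
with $0^0=1$. On the states under consideration, $\Psi_0=P_d$.

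We evaluate \eqref{eq:generator} at $\Psi_z$. An edge with both ends in $I_d$ contributes $-2\Psi_z$, because
\[
(s_u+1)(s_v-1)+(s_u-1)(s_v+1)-2s_us_v=-2.
\]
There are fewer than $2^d$ such edges. Next consider a vertex $v\in V_d$ with $s_v\geq1$, and let $u$ be its parent. The edge $uv$ contributes
\begin{align*}
s_v\,Q\,z^{R-1}\big[(s_u+1)+(s_u-1)z^2-2s_uz\big]
&=s_v\,Q\,z^{R-1}\big[s_u(1-z)^2+1-z^2\big]\\
&\geq s_v\,Q\,z^{R-1}(1-z^2).
\end{align*}
All other edges have rate zero. Summing, we obtain
\[
\mathcal G\Psi_z\geq-2^{d+1}\Psi_z+(1-z^2)\,\partial_z\Psi_z.
\]
Let $z(t)=\tanh(\tau-t)$ for $0\leq t\leq\tau$, so that $z'=-(1-z^2)$. Then
\[
\frac{d}{dt}\,\E_s\Psi_{z(t)}(s(t))\geq-2^{d+1}\,\E_s\Psi_{z(t)}(s(t)).
\]
Since $z(\tau)=0$ and $R\leq k$, integration gives
\[
\E_sP_d(s(\tau))\geq e^{-2^{d+1}\tau}(\tanh\tau)^k\,Q(s).
\]
By the inequality between the arithmetic and geometric means, $\prod_{v\in V_d}s_v\leq(k/2^d)^{2^d}$. Hence $Q(s)\geq(2^d/k)^{2^d}P_{d+1}(s)$, which proves \eqref{eq:layer}.

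\textbf{Step 2: adding up the layers.} Put $\theta=2^d/k$, which is at most $2/3$, and choose $\tau=\tau_d$ so that $e^{-2\tau}=\theta$. Then
\[
\tanh\tau=\frac{1-\theta}{1+\theta}\geq e^{-3\theta}.
\]
Indeed, $\ln\frac{1+\theta}{1-\theta}$ is convex on $[0,2/3]$, vanishes at $0$, and equals $\ln5<2$ at $2/3$. So the factor multiplying $P_{d+1}(s)$ in \eqref{eq:layer} is at least
\[
\exp\big(-2^d\,[3+2\ln(k/2^d)]\big).
\]
Write $j=h+1-d$. Then $2^d=(k+1)2^{-j}$ and $k/2^d\leq2^j$, so
\[
\sum_{d=1}^h2^d\,[3+2\ln(k/2^d)]\leq(k+1)\sum_{j\geq1}2^{-j}(3+2j\ln2)=(k+1)(3+4\ln2)\leq8k.
\]
Apply \eqref{eq:layer} for $d=h,h-1,\dots,1$ in turn, using the Markov property. At time $\tau_h+\dots+\tau_1$ the expectation of $P_1$ is at least $e^{-8k}$. Consensus therefore has probability at least $e^{-8k}/k\geq e^{-9k}$.
\end{proof}

\begin{lem}\label{lem:many}
Let $m\geq1$. If each vertex starts with $m$ supporters, then with probability at least $e^{-11k}$ some opinion ends with at least $e^{-16}km$ supporters.
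\end{lem}

\begin{proof}
Let $Y=\max_vs_v(\infty)/(km)$. There are $m^k$ sets of agents that contain exactly one initial supporter of each vertex. By Lemmas \ref{lem:sample} and \ref{lem:tree},
\[
\E\sum_v\binom{s_v(\infty)}{k}\geq m^ke^{-9k}.
\]
On the other hand, since $k^k/k!\leq e^k$,
\[
\sum_v\binom{s_v(\infty)}{k}\leq\frac1{k!}\sum_vs_v(\infty)^k\leq\frac{(km)^k}{k!}\,Y^{k-1}\leq m^ke^k\,Y^{k-1}.
\]
Thus $\E Y^{k-1}\geq e^{-10k}$. As $Y\leq1$, and $16(k-1)\geq10k+2$ for $k\geq3$,
\[
\Prob(Y\geq e^{-16})\geq\E Y^{k-1}-e^{-16(k-1)}\geq e^{-10k}(1-e^{-2})\geq e^{-11k}.\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{thm:lower}.}
We take $c=e^{-16}/800$. In both constructions below, each unused agent receives her own isolated opinion.

\textbf{Case 1: $\ln L<132$.} Take a clique of $\Delta$ opinions with $\hat s$ supporters each. Its agents reach consensus almost surely. The resulting support is $\Delta\hat s\geq c\Delta\hat s(1+\ln L)$.

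\textbf{Case 2: $\ln L\geq132$.} Let $k$ be the largest number of the form $2^{h+1}-1$, with $h\geq1$, such that $44k\leq\ln L$. By maximality, $132k\geq44(2k+1)>\ln L$. Hence $k\geq(1+\ln L)/133$.

Put $g=\lfloor(\Delta+1)/4\rfloor$ and $m=g\hat s$. Since $\Delta\geq3$, we have $\Delta/6\leq g\leq\Delta$. Replace each vertex of the binary tree on $k$ vertices by a class of $g$ opinions with $\hat s$ supporters each. Join two distinct opinions if their classes are equal or adjacent in the tree. The maximum degree is at most $(g-1)+3g\leq\Delta$.

Compatibility depends only on classes, so the classes of the agents evolve exactly as the opinions in Lemma \ref{lem:many}. When the process stops, all agents in a class hold the same opinion. So, with probability at least $e^{-11k}\geq L^{-1/4}$, some opinion ends with support at least
\[
e^{-16}km\geq e^{-16}\,\frac{1+\ln L}{133}\,\frac{\Delta\hat s}{6}\geq c\Delta\hat s(1+\ln L).
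\]

Finally, take $M=\lfloor n/(km)\rfloor$ disjoint copies of this graph with its agents. We have $M\geq L/k-1\geq L^{3/4}$. Agents in different copies are never compatible, so in continuous time the copies evolve independently. The probability that they all fail is at most $(1-L^{-1/4})^M\leq e^{-\sqrt L}$. \hfill\qed

\paragraph{Proof of Proposition \ref{prop:survival}.}
Define $Z_t$ using groups of size $2r$ and property (i) of Lemma \ref{lem:fragile}.

A graph on $2r$ vertices with at most $r$ components contains a forest with exactly $r$ edges. Root each component of a forest on $\{1,\dots,2r\}$ at its least vertex. A forest with $r$ edges is then determined by its $r$ non-roots and their parents, so there are at most $\binom{2r}{r}(2r)^r\leq(8r)^r$ such forests. Fix one, and sum $w_{a_1}\cdots w_{a_{2r}}$ over the sequences whose initial opinions are compatible along its edges. Each non-root contributes a factor of at most $\delta$, and each root a factor of one. Every set counted in $Z_0$ has $(2r)!$ orderings, so
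\[
Z_0\leq\frac{(8r\delta)^r}{(2r)!}\leq\frac{4^{-r}}{(2r)!}.
\]

If at most $r$ opinions have supporters at time $t$, then every group has at most $r$ components. Lemma \ref{lem:symmetric} with $B=N$ then gives
\[
Z_t\geq\frac{(1-2r\delta)^{2r}}{(2r)!}\geq\frac{(15/16)^{2r}}{(2r)!}.
\]
By Proposition \ref{prop:groups} and the maximal inequality, the probability that this ever happens is at most $(64/225)^r\leq3^{-r}$. \hfill\qed

\paragraph{Proof of Corollary \ref{cor:majority}.}
Take $k=\lfloor1/(8\delta)\rfloor\geq1$ in Theorem \ref{thm:upper}. Then $4k\delta\leq1/2$ and $k\delta\geq1/16$. \hfill\qed

\paragraph{Proof of Corollary \ref{cor:gambling}.}
Let the $n$ coins be agents of equal influence, and let the opinion of a coin be its owner. The reach is at most $(\Delta+1)/n$. To carry out a game between two adjacent gamblers, repeatedly match a coin of one with a coin of the other until one of them has none. During this time each of the two fortunes performs a simple symmetric random walk. By the gambler's ruin formula, each player wins with probability proportional to her stake. This is an admissible matching rule, so Theorem \ref{thm:upper} applies with $p_i(0)=1/n$. \hfill\qed

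\end{document}
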